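\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{theoremn}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}
\newcommand{\arXiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{\underline{dim}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
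\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}

\def\bibaut#1{{\sc #1}}

\begin{document}

\title{On the non-emptiness of equivariant Hilbert schemes of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ideals of finite colength in $k[x,y]$ which are invariant under a finite group $G\subset GL(2)$ are parametrized by schemes $\Hilb^\rho$, one for each representation $\rho$ of $G$. In \cite{MS} Maclagan and Smith proved that for abelian $G$, and more generally for any grading of $k[x,y]$ by an abelian group, these schemes are smooth and irreducible. The non-empty ones are described by Macaulay's theorem for the standard grading, and by Nakajima's work on quiver varieties for subgroups of $SL(2)$.\\
Neither description is available in general. We prove that for every $G$ of order invertible in $k$ the representations which occur are exactly the lattice points of a convex set. As a consequence we characterize, by explicit linear inequalities, the Hilbert functions of ideals of finite colength for an arbitrary grading of $k[x,y]$.\\
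The argument applies to a class of algebras of global dimension two. It yields the same convexity for graded and cyclic quiver varieties, and shows that $q$-characters of standard modules of simply laced quantum affine algebras have saturated Newton polytopes.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $k$ be an algebraically closed field, $R=k[x,y]$, and $G\subset GL(2,k)$ a finite group of order invertible in $k$. The locus fixed by $G$ in the Hilbert scheme of points of the plane splits into the open and closed pieces
$$\Hilb^\rho=\{J\subset R \text{ a $G$-invariant ideal} \ |\ R/J\cong\rho\},$$
indexed by the representations $\rho$ of $G$. In the same way, if $R$ is graded by an abelian group $\Gamma$, the homogeneous ideals with a given Hilbert function $h:\Gamma\to\NN$ form the multigraded Hilbert scheme $\Hilb^h$ of M. Haiman and B. Sturmfels \cite{HS}.

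For the regular representation these schemes are at the heart of the McKay correspondence \cite{IN}, \cite{Is}. After work of L. Evain \cite{Ev}, D. Maclagan and G. G. Smith \cite[Theorem 1.1]{MS} proved that $\Hilb^h$ is smooth and irreducible for every grading. The topology of these schemes and the related combinatorics of coloured partitions are studied in \cite{BZ}, \cite{DOS} and \cite{BG}.

In this paper we ask which of them are non-empty. For the standard grading the answer is Macaulay's theorem \cite{Mac}. For $G\subset SL(2,\CC)$ the schemes $\Hilb^\rho$ are quiver varieties, see for instance \cite{Pa}, and by \cite{Na1} the non-empty ones correspond to the weights of an integrable highest weight module. These weights are the lattice points in the convex hull of a Weyl group orbit \cite[Proposition 11.3]{Kac}.\\
For a general grading lex-segment ideals need not exist \cite{MS}, and for a general $G$ there is no Weyl group at our disposal. We are not aware of any criterion covering these cases. We show that the convexity holds nevertheless.

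Sections \ref{sec:alg}, \ref{sec:graded} and \ref{sec:lift} are devoted to a general statement, Theorem \ref{main}, on quotients of projective modules over graded algebras of global dimension two. In Section \ref{sec:hilb} we specialize it to the plane. Let us call $\rho$ a \emph{core} if $\Hilb^\rho$ has a point with zero tangent space. Theorem \ref{finite} and Corollary \ref{cores} give the following.

\begin{theoremn}\label{thmA}
Let $G\subset GL(2,k)$ be a finite group of order invertible in $k$. The representations $\rho$ with $\Hilb^\rho\neq\emptyset$ are all the lattice points of their convex hull. In other words, if $J_1,\dots,J_N$ are invariant ideals and
$$R/J_1\oplus\dots\oplus R/J_N\cong\rho^{\oplus N},$$
then there is an invariant ideal $J$ with $R/J\cong\rho$.\\
If $k=\CC$ and $G$ has no pseudo-reflections, then $\Hilb^\rho\neq\emptyset$ if and only if $\rho$ is the sum of a convex combination of cores and of a non-negative real multiple of the regular representation.
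\end{theoremn}

For non-abelian $G$ we do not list the facets of this convex set. For gradings the criterion is completely explicit, see Theorem \ref{macaulay}.

\begin{theoremn}\label{thmB}
Let $R$ be graded by an abelian group $\Gamma$, with $x$ and $y$ homogeneous, and let $h:\Gamma\to\NN$ have finite support. Then $\Hilb^h\neq\emptyset$ if and only if there is a finitely supported function $\phi:\NN^2\to[0,1]$, weakly decreasing in each variable, such that
$$\sum_{\deg(x^ay^b)=\gamma}\phi(a,b)=h(\gamma)\quad\text{for all }\gamma\in\Gamma.$$
\end{theoremn}

Thus a fractional Young diagram which has an integral number of boxes of each colour can be traded for an honest one. Both theorems fail in three variables, see Remark \ref{sharp}.

In Section \ref{sec:quiver} we turn to preprojective algebras. Following \cite{MTY}, a Laurent polynomial has \emph{saturated Newton polytope} if every lattice point of its Newton polytope is the exponent of a non-zero term. Newton polytopes of $q$-characters have recently been considered in \cite{HKLP}. From Theorem \ref{quiver} and Corollary \ref{qchar} we obtain:

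\begin{theoremn}\label{thmC}
For any quiver without loops and any framing $w$, the dimension vectors $v$ such that the graded, or cyclic, quiver variety $\fM(v,w)$ is non-empty are all the lattice points of their convex hull.\\
If $\mathfrak g$ is simple and simply laced and $q$ is not a root of unity, the $q$-character of any tensor product of fundamental $U_q(\widehat{\mathfrak g})$-modules has saturated Newton polytope.
\end{theoremn}

The closest earlier result to Theorem \ref{main} is due to J. Fei \cite{Fe}: the dimension vectors of the subrepresentations of a rigid representation of an acyclic quiver are all the lattice points of a polytope. Our algebras have both relations and oriented cycles, and the proof deals with them in two separate steps.\\
In Section \ref{sec:graded} we treat graded quotients, by passing through a division algebra. Cyclic division algebras are used in a similar way by G. Ivanyos, Y. Qiao and K. V. Subrahmanyam \cite{IQS} to study ranks of blow-ups of matrix spaces. In Section \ref{sec:lift} we forget the grading. A linear projection does not usually preserve saturation, so we must lift a lattice point to a lattice point. We take the lift of smallest total degree and show that it is integral. The idea of choosing an extremal lift comes from the proof of the saturation conjecture by A. Knutson and T. Tao \cite{KT}. Here integrality is obtained from a determinant identity for the graded Euler form.

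\section{Graded algebras and the Euler form}\label{sec:alg}

A subset of a free abelian group will be called \emph{saturated} if it contains every lattice point of its convex hull. Note that such a lattice point is always a convex combination with rational coefficients.

Let $A=\bigoplus_{m\geq0}A_m$ be a graded $k$-algebra, not necessarily commutative, such that each $A_m$ has finite dimension and $A_0$ is semisimple. Modules are left modules. Choose primitive idempotents $e_i\in A_0$, $i\in I$, such that the $S_i=A_0e_i$ represent the simple $A_0$-modules, and put $P_i=Ae_i$. We regard $A_0$ and the $S_i$ as graded $A$-modules concentrated in degree zero. For a finite dimensional $A_0$-module $V$ we write
$$\dv V=(\dim e_iV)_{i\in I}\in\ZZ^I,\qquad |V|=\sum_{i\in I}\dim e_iV.$$
The \emph{class} of a finite dimensional graded module $M$ is $[M]=\sum_m\dv(M_m)\,t^m\in\ZZ[t^{\pm1}]^I$. The coordinates of an element $a\in\ZZ[t^{\pm1}]^I$ are denoted by $a_{i,m}$, so that $[M]_{i,m}=\dim e_iM_m$.

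The shift $M\langle d\rangle$ is defined by $M\langle d\rangle_m=M_{m-d}$. We denote by $\Ext^p(M,M')_d$ the $p$-th Ext group from $M\langle d\rangle$ to $M'$ in the category of graded modules. Thus $\Hom(M,M')_d$ consists of the maps which raise degrees by $d$. Every finitely generated graded projective module is a sum of modules $P_i\langle m\rangle$, with uniquely determined multiplicities.

\begin{Definition}\label{adm}
The algebra $A$ is \emph{admissible} if:
\begin{itemize}
\item[(\textit{a})] the module $A_0$ has a resolution of length at most two by finitely generated graded projective modules;
\item[(\textit{b})] $\Ext^2(A_0,A)_d=0$ for all $d\geq0$.
\end{itemize}
\end{Definition}

The Koszul complex shows that $k[x,y]$ with its standard grading is admissible: in this case $\Ext^2(A_0,A)_d$ is non-zero only for $d=-2$.

\begin{Lemma}\label{skew}
Let $A$ be admissible, and let $G$ be a finite group of order invertible in $k$ acting on $A$ by graded automorphisms. Then the skew group algebra $A'=A\rtimes G$ is admissible.
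\end{Lemma}
\begin{proof}
The algebra $A'_0=A_0\rtimes G$ is semisimple by Maschke's theorem. As a left and as a right $A$-module $A'$ is free on finitely many generators of degree zero, and $A'_0=A'\otimes_AA_0$. Hence a resolution of $A_0$ induces one of $A'_0$, and $\Ext^2_{A'}(A'_0,A')_d=\Ext^2_A(A_0,A')_d=0$ for $d\geq0$.
\end{proof}

From here to the end of Section \ref{sec:lift} the algebra $A$ is admissible, $W$ is a finite dimensional $A_0$-module placed in degree zero, and
$$P=A\otimes_{A_0}W.$$
We write $P^N$ for the direct sum of $N$ copies of $P$. Let $\cD(P)\subset\ZZ^I$ be the set of the vectors $\dv Q$, where $Q$ is a finite dimensional quotient of $P$, not necessarily graded.

\begin{Remark}\label{gr}
Every element of $\cD(P)$ comes from a graded quotient. Indeed, filter $Q$ by the images of the subspaces $P_{\leq m}$. The associated graded module is a graded quotient of $P$, and it is isomorphic to $Q$ over the semisimple algebra $A_0$.
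\end{Remark}

\begin{Lemma}\label{van}
Let $L\subset P^N$ be a graded submodule of finite codimension. Then $L$ has a resolution $0\to F_1\to F_0\to L\to0$ by finitely generated graded projective modules. Moreover, if $Q$ is any graded quotient of some $P^{N'}$, then
$$\Ext^1(L,Q)_d=0\quad\text{for all }d\geq0.$$
\end{Lemma}
\begin{proof}
The module $M=P^N/L$ is an iterated extension of modules $S_i\langle m\rangle$ with $m\geq0$. By (\textit{a}) it has a resolution of length at most two by finitely generated graded projective modules, and Schanuel's lemma gives the first claim.

Let $d\geq0$. Since $P$ is a direct summand of a sum of copies of $A$, condition (\textit{b}) gives $\Ext^2(S_i\langle m\rangle,P)_d=\Ext^2(S_i,P)_{d+m}=0$ for $m\geq 0$. Therefore $\Ext^2(M,P^{N'})_d=0$. The functor $\Ext^2(M,-)_d$ is right exact, so $\Ext^1(L,Q)_d=\Ext^2(M,Q)_d=0$.
\end{proof}

If $M$ has a finite resolution by finitely generated graded projective modules, and $M'$ is graded of finite dimension, we set
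$$\chi_d(M,M')=\sum_p(-1)^p\dim\Ext^p(M,M')_d,\qquad \chi(M,M')=\sum_d\chi_d(M,M')\,t^d.$$
This Laurent polynomial is additive on short exact sequences in both variables.

\begin{Lemma}\label{euler}
There is an $I\times I$ matrix $C(t)$ with entries in $\ZZ[t]$, with $C(0)$ the identity, such that for all finite dimensional graded modules $M$, $M'$
\begin{equation}\label{eulerform}
\chi(M,M')=[M](t^{-1})^{T}\,C(t^{-1})\,[M'](t).
\end{equation}
\end{Lemma}
\begin{proof}
Let $b^p_{ijm}$ be the multiplicity of $P_j\langle m\rangle$ in the $p$-th term of the minimal resolution of $S_i$, and put $C_{ij}(t)=\sum_{p,m}(-1)^pb^p_{ijm}t^m$. The resolution starts with $P_i$, and its other terms are generated in positive degrees. So $C(0)$ is the identity. Since $\Hom(P_j\langle m\rangle,M')_d=e_jM'_{m+d}$, we have $\chi(P_j\langle m\rangle,M')=t^{-m}[M']_j$. This proves (\ref{eulerform}) for $M=S_i\langle m\rangle$, and the general case follows by additivity.
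\end{proof}

We use (\ref{eulerform}) to view $\chi$ and its coefficients $\chi_d$ as $\ZZ$-bilinear forms on $\ZZ[t^{\pm1}]^I$.

\section{Saturation for graded quotients}\label{sec:graded}

The goal of this section is to divide by $N$ the class of a graded quotient of $P^N$. Such a quotient is described by matrices whose entries are $N\times N$ blocks. We will replace the algebra $M_N(k)$ of these blocks by a division algebra which specializes to a field.

Fix $N\geq1$. Let $E=k(u_1,\dots,u_N)$, and let $\sigma$ be the cyclic permutation of the variables. Consider the ring of twisted Laurent series
$$\Delta=E((\varpi;\sigma)),\qquad \varpi a=\sigma(a)\varpi\ \text{ for }a\in E.$$
It is a division algebra of dimension $N^2$ over its centre $K=E^\sigma((\varpi^N))$, so $\Delta\otimes_K\overline K\cong M_N(\overline K)$. In the subring $\cO=E[[\varpi;\sigma]]$ every non-zero one-sided ideal is generated by a power of $\varpi$, and $\cO/\varpi\cO=E$. Unadorned tensor products are over $k$.

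\begin{Lemma}\label{spec}
Let $M$ be a finite dimensional graded $A$-module, and let $Y\subset M\otimes\Delta$ be a graded $(A,\Delta)$-sub-bimodule. Then there is a graded submodule $M'\subset M$ such that $\dim_ke_iM'_m=\dim_\Delta e_iY_m$ for all $i$ and $m$.
\end{Lemma}
\begin{proof}
Given a finite dimensional $k$-vector space $V$ and a right $\Delta$-subspace $X\subset V\otimes\Delta$, let $\ini(X)\subset V\otimes E$ be the reduction modulo $\varpi$ of $X\cap(V\otimes\cO)$. The quotient of $V\otimes\cO$ by this intersection is a finitely generated torsion-free right $\cO$-module, hence it is free. It follows that $\dim_E\ini(X)=\dim_\Delta X$.

The action of $A$ preserves $M\otimes\cO$ and commutes with the reduction. So $\ini(Y)$ is a graded $A\otimes E$-submodule of $M\otimes E$, and $e_i\ini(Y)_m=\ini(e_iY_m)$. The graded submodules of $M$ with the required dimensions form a closed subscheme of a product of Grassmannians over $k$. We have found an $E$-point of it. Since $k$ is algebraically closed, it has a $k$-point.
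\end{proof}

\begin{Proposition}\label{graded}
The set of the classes $[Q]\in\ZZ[t]^I$ of the finite dimensional graded quotients $Q$ of $P$ is saturated.
\end{Proposition}
\begin{proof}
Let $\xi$ be a lattice point in the convex hull. Then $N\xi=[Q_1]+\dots+[Q_N]$ for some $N$ and some graded quotients $Q_j$ of $P$. Hence there is a graded submodule $L\subset P^N$ with $[P^N/L]=N\xi$. Fix $r$ such that $\xi_{i,m}=0$ for $m>r$. By Lemma \ref{van} there is an exact sequence
\begin{equation}\label{res}
0\to F_1\to F_0\to P^N\to P^N/L\to0
\end{equation}
with $F_0,F_1$ finitely generated graded projective modules.

Let $\mathcal K$ be the free abelian group on the modules $P_i\langle m\rangle$. The alternating sum in $\mathcal K$ of the terms of a finite projective resolution of a finite dimensional graded module $M$ does not depend on the resolution, and it is additive in $M$. So it is a linear function of $[M]$. Since $[P^N/L]$ is divisible by $N$, so is the element $F_0-F_1$ of $\mathcal K$. Let us add to (\ref{res}) the identity map of $F_1^{N-1}$, in the positions of $F_1$ and $F_0$. After this we have $F_1=G_1^N$ and $F_0=G_0^N$ for some graded projective modules $G_1$, $G_0$, and
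\begin{equation}\label{dims}
\dim e_i(G_0)_m-\dim e_i(G_1)_m=\dim e_iP_m-\xi_{i,m}\quad\text{for all }i,m.
\end{equation}

For a $k$-algebra $B$ consider the pairs
$$f\in\Hom(G_1,G_0)_0\otimes B,\qquad g\in\Hom(G_0,P)_0\otimes B.$$
Letting $B$ act on itself by left multiplication, such a pair defines maps of $(A,B)$-bimodules
\begin{equation}\label{complex}
0\to G_1\otimes B\xrightarrow{\ f\ }G_0\otimes B\xrightarrow{\ g\ }P\otimes B.
\end{equation}
We impose three conditions:
\begin{itemize}
\item[(\textit{i})] the map $\Hom(G_0,P)_0\otimes B\to\Hom(G_1,P)_0\otimes B$, $h\mapsto hf$, is surjective;
\item[(\textit{ii})] $gf=0$;
\item[(\textit{iii})] the sequence (\ref{complex}) is exact in all degrees $m\leq r$.
\end{itemize}
The maps in (\ref{res}) form a pair satisfying these conditions for $B=M_N(k)$. Indeed (\ref{complex}) is then a sum of $N$ copies of $0\to F_1\to F_0\to P^N$, and the cokernel of the map in (\textit{i}) is $\Ext^1(L,P^N)_0$, which vanishes by Lemma \ref{van}.

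Now take $B=\Delta$. The maps $f$ are the $K$-points of an affine space over $K$, in which (\textit{i}) defines an open subscheme $U$. The pairs satisfying (\textit{i}) and (\textit{ii}) form a vector bundle $Z\to U$, namely the kernel of the surjection in (\textit{i}). Condition (\textit{iii}) defines an open subscheme $Z^0\subset Z$. Since $\Delta\otimes_K\overline K\cong M_N(k)\otimes\overline K$, the previous paragraph gives a $\overline K$-point of $Z^0$. Thus $Z^0$ is a non-empty open subscheme of a rational variety over the infinite field $K$, and it has a $K$-point $(f,g)$.

Let $M=P/P_{>r}$, and let $Y$ be the image of $g(G_0\otimes\Delta)$ in $M\otimes\Delta$. By (\textit{iii}) and (\ref{dims}) we have $\dim_\Delta e_iY_m=\dim e_iM_m-\xi_{i,m}$ for all $i$ and $m$. Lemma \ref{spec} provides a graded submodule $M'\subset M$ with the same dimensions, and $M/M'$ is a quotient of $P$ of class $\xi$.
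\end{proof}

\section{Lifting dimension vectors}\label{sec:lift}

By Remark \ref{gr} the set $\cD(P)$ is the image of the saturated set of Proposition \ref{graded} under evaluation at $t=1$. In this section we prove that this evaluation is unimodular on the faces which minimize the total degree.

We may assume $P\neq0$. Let $I'\subset I$ be the set of the $i$ such that $e_iP\neq0$, and let $n$ be its cardinality. All the classes below lie in $\ZZ[t]^{I'}$. So in (\ref{eulerform}) we may, and do, replace $C(t)$ by its $I'\times I'$ block, whose value at zero is still the identity.

\subsection{Optimal submodules}\label{sub:opt}
Fix an integer $r\geq0$ and a vector $\theta\in\RR^{I'}$. For a finite dimensional graded module $M$ with class in $\ZZ[t]^{I'}$ put
$$\deg M=\sum_mm\,|M_m|,\qquad\omega(M)=\deg M-\theta\cdot\dv M.$$
The function $\omega$ is additive, and
\begin{equation}\label{shift}
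\omega(M\langle d\rangle)=\omega(M)+d\,|M|.
\end{equation}
Let $c$ be the minimum of $\omega$ on the graded quotients of $P/P_{>r}$.

Let $L\subset P^N$ be a graded submodule containing $P^N_{>r}$. The images of $P\subset P^2\subset\dots\subset P^N$ filter $P^N/L$, and the $N$ successive quotients are graded quotients of $P/P_{>r}$. Therefore $\omega(P^N/L)\geq Nc$.

\begin{Definition}
A graded submodule $L\subset P^N$ is \emph{optimal} if it contains $P^N_{>r}$ and $\omega(P^N/L)=Nc$. In this case we also call the quotient $P^N/L$ optimal.
\end{Definition}

\begin{Remark}\label{lattice}
The filtration above shows that the class of an optimal quotient of $P^N$ is a sum of $N$ classes of optimal quotients of $P$. Furthermore, the equality
$$\omega(P^N/(L\cap L'))+\omega(P^N/(L+L'))=\omega(P^N/L)+\omega(P^N/L')$$
shows that sums and intersections of optimal submodules of $P^N$ are optimal. In particular $P$ has a smallest optimal submodule $L_-$ and a largest one $L_+$. This is the usual description of a face of a Harder--Narasimhan polytope, see \cite{BKT} and \cite{Fe}.
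\end{Remark}

\begin{Lemma}\label{maps}
Let $L\subset P^N$ and $L'\subset P$ be optimal, and put $Q'=P/L'$.
\begin{itemize}
\item[(\textit{a})] $\Hom(L,Q')_d=0$ for $d>0$.
\item[(\textit{b})] If $f\in\Hom(L,Q')_0$, then $\ker f$ is optimal and $f(L)\subset L_+/L'$.
\item[(\textit{c})] $\chi_d(L,Q')=0$ for $d>0$, and $\chi_0(L,Q')=\dim\Hom(L,Q')_0$.
\end{itemize}
\end{Lemma}
\begin{proof}
Let $f\in\Hom(L,Q')_d$ with $d\geq0$, and put $T=L/\ker f$, so that $f(L)\cong T\langle d\rangle$. Since $Q'$ vanishes in degrees greater than $r$, the kernel of $f$ contains $P^N_{>r}$. Hence
$$Nc\leq\omega(P^N/\ker f)=Nc+\omega(T),\qquad c\leq\omega(Q'/f(L))=c-\omega(T\langle d\rangle).$$
Together with (\ref{shift}) this gives
$$0\leq\omega(T)\leq\omega(T)+d\,|T|\leq0.$$
If $d>0$ we get $T=0$, which is (\textit{a}). If $d=0$ we get $\omega(T)=0$. Then both $\ker f$ and the inverse image of $f(L)$ in $P$ are optimal, which proves (\textit{b}). By Lemma \ref{van} we have $\chi_d(L,Q')=\dim\Hom(L,Q')_d$ for $d\geq0$, and (\textit{c}) follows.
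\end{proof}

\subsection{The lattice of a face}
Let $\Lambda\subset\ZZ[t]^{I'}$ be the set of the integral vectors in the $\QQ$-span of the differences $[Q]-[Q']$, where $Q$ and $Q'$ are optimal quotients of $P$. It is a direct summand of finite rank of the abelian group $\ZZ[t]^{I'}$.

\begin{Lemma}\label{form}
The forms $\chi_d$ with $d>0$ vanish on $\Lambda\times\Lambda$, and $\chi_0$ is a perfect pairing $\Lambda\times\Lambda\to\ZZ$.
\end{Lemma}
\begin{proof}
Let $L_1,L_2,L'\subset P$ be optimal and $Q'=P/L'$. By additivity
$$\chi_d([P/L_1]-[P/L_2],[Q'])=\chi_d(L_2,Q')-\chi_d(L_1,Q'),$$
and for $d>0$ this is zero by Lemma \ref{maps}. The first claim follows by bilinearity.

Since $\Lambda$ is a direct summand, its dual is generated by the coordinates $b\mapsto b_{i,m}$. Thus, for the second claim, it suffices to find for each $(i,m)$ an element $u\in\Lambda$ such that $\chi_0(u,b)=b_{i,m}$ for all $b\in\Lambda$.

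Let $z_1,\dots,z_N$ be a basis of $e_i(L_+)_m$, and put $z=(z_1,\dots,z_N)\in P^N$. The submodule $L_+^N$ is optimal and contains $z$. By Remark \ref{lattice} there is a smallest optimal submodule $H\subset P^N$ containing $z$. We claim that for every optimal quotient $Q'=P/L'$ the evaluation
\begin{equation}\label{eval}
\Hom(H,Q')_0\to e_i(L_+/L')_m,\qquad f\mapsto f(z),
\end{equation}
is bijective. It is well defined by Lemma \ref{maps}(\textit{b}). If $f(z)=0$, then by the same lemma $\ker f$ is an optimal submodule containing $z$, so $\ker f=H$. Finally, the $j$-th projection $H\subset P^N\to P\to Q'$ sends $z$ to the class of $z_j$, and these classes span the target.

Lemma \ref{maps}(\textit{c}) and (\ref{eval}) now give
$$\chi_0(H,Q')=[Q']_{i,m}-[P/L_+]_{i,m}.$$
On the other hand $\chi_0(L_-,Q')=0$, because the kernel of a map $L_-\to Q'$ of degree zero is optimal, hence equal to $L_-$. Put
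$$u=N[P/L_-]-[P^N/H].$$
By Remark \ref{lattice} we have $u\in\Lambda$, and
$$\chi_0(u,[Q'])=\chi_0(H,Q')-N\chi_0(L_-,Q')=[Q']_{i,m}-[P/L_+]_{i,m}.$$
The last term does not depend on $Q'$. Taking differences we get $\chi_0(u,b)=b_{i,m}$ on $\Lambda$.
\end{proof}

\begin{Proposition}\label{unimod}
Assume that the dimension vectors of the optimal quotients of $P$ span $\RR^{I'}$ affinely. Then evaluation at $t=1$ is an isomorphism $\Lambda\to\ZZ^{I'}$.
\end{Proposition}
\begin{proof}
Let $s$ be the rank of $\Lambda$. By assumption $s\geq n$. Let $\Sigma(t)$ be the $n\times s$ matrix over $\ZZ[t]$ whose columns are a basis of $\Lambda$. By Lemma \ref{euler} the Gram matrix of $\chi$ in this basis is
$$\Omega(t)=\Sigma(t^{-1})^T\,C(t^{-1})\,\Sigma(t).$$
Lemma \ref{form} says that the entries of $\Omega$ lie in $\ZZ[t^{-1}]$, and that its constant term is invertible over $\ZZ$. Therefore
\begin{equation}\label{det}
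\det\Omega(t)\in\pm1+t^{-1}\ZZ[t^{-1}].
\end{equation}
In particular $\Sigma$ has rank $s$ over $\QQ(t)$, which forces $s=n$.

Let $\alpha t^a$ and $\beta t^b$ be the lowest and the highest term of the non-zero polynomial $\delta=\det\Sigma$. Since $\det C(0)=1$, the highest term of
$$\det\Omega(t)=\delta(t^{-1})\,\det C(t^{-1})\,\delta(t)$$
is $\alpha\beta\,t^{b-a}$. Comparing with (\ref{det}) we find $a=b$ and $\alpha=\pm1$. So $\delta=\pm t^a$, and $\det\Sigma(1)=\pm1$.
\end{proof}

\subsection{The saturation theorem}
We can now combine the two steps.

\begin{Theorem}\label{main}
Let $A$ be an admissible algebra, $W$ a finite dimensional $A_0$-module and $P=A\otimes_{A_0}W$. Then $\cD(P)$ is saturated.
\end{Theorem}
\begin{proof}
Let $v$ be a lattice point in the convex hull of $\cD(P)$. For $r\geq 0$ let $\widetilde\Pi\subset\RR^{I'}\times\RR$ be the convex hull of the finitely many points $(\dv Q,\deg Q)$, where $Q$ runs over the graded quotients of $P/P_{>r}$, and let $\Pi\subset\RR^{I'}$ be its projection. By Remark \ref{gr} we can choose $r$ so large that $v\in\Pi$, and also that $e_iP_{\leq r}\neq0$ for all $i\in I'$. A composition series of $P/P_{>r}$ then shows that every standard basis vector is a difference of two points of $\Pi$. So $\Pi$ has dimension $n$.

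The lower boundary of $\widetilde\Pi$ is the graph of a convex piecewise affine function on $\Pi$, and its $n$-dimensional domains of linearity cover $\Pi$. Choose one which contains $v$, and let $y\mapsto\theta\cdot y+c$ be the corresponding affine function. We apply Subsection \ref{sub:opt} with these $r$ and $\theta$. Then $c$ is the minimum of $\omega$, and the chosen domain is the convex hull of the dimension vectors of the optimal quotients of $P$. In particular Proposition \ref{unimod} applies.

Write $v=\sum_j\lambda_j\dv Q_j$ as a rational convex combination, with all the $Q_j$ optimal, and put $\xi=\sum_j\lambda_j[Q_j]$. The vector $\xi-[Q_1]$ lies in $\Lambda\otimes\QQ$, and its value at $t=1$ is the integral vector $v-\dv Q_1$. By Proposition \ref{unimod} it lies in $\Lambda$, so $\xi$ is integral. By Proposition \ref{graded} there is a graded quotient $Q$ of $P$ with $[Q]=\xi$, and $\dv Q=\xi(1)=v$.
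\end{proof}

For the applications we need a version with an auxiliary grading.

\begin{Corollary}\label{gamma}
Let $A$ be an admissible $\CC$-algebra generated by $A_0$ and $A_1$. Assume that $A$ has a second grading by an abelian group $\Gamma$, compatible with the first, for which $A_0$ has degree zero. Let $W$ be a finite dimensional $\Gamma$-graded $A_0$-module, and $P=A\otimes_{A_0}W$. Then the set of the vectors $(\dim e_iQ_\gamma)_{(i,\gamma)\in I\times\Gamma}$, where $Q$ is a finite dimensional $\Gamma$-graded quotient of $P$, is saturated.
\end{Corollary}
\begin{proof}
Suppose first that $\Gamma$ is finite, with character group $G$. Then $\Gamma$-graded $A$-modules are the same as modules over $A\rtimes G$, the simple modules of $A_0\rtimes G$ are indexed by $I\times\Gamma$, and $P$ is induced from $W$. So Lemma \ref{skew} and Theorem \ref{main} apply.

In general we may assume that $\Gamma$ is generated by the finitely many degrees occurring in $A_1$ and $W$. Let $v$ be a lattice point in the convex hull, and let $\ell$ be the sum of its coordinates. Choose a finite quotient $\Gamma\to\overline\Gamma$ which is injective on the finite set of the degrees occurring in $v$ or in $P_{<\ell}$. By the finite case and Remark \ref{gr}, the image of $v$ in $\ZZ^{I\times\overline\Gamma}$ comes from a quotient $Q$ of $P$ which is graded by $\NN\times\overline\Gamma$. Since $|Q|=\ell$ and $Q_{m+1}=A_1Q_m$, the module $Q$ is a quotient of $P/P_{\geq\ell}$. On the latter the gradings by $\Gamma$ and by $\overline\Gamma$ have the same homogeneous components. Thus $Q$ is $\Gamma$-graded, and by the choice of $\overline\Gamma$ its dimension vector is $v$.
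\end{proof}

\section{On the Hilbert schemes of the plane}\label{sec:hilb}

\subsection{Finite groups}
Let $G\subset GL(2,k)$ be a finite group of order invertible in $k$, and let $\Rep(G)$ be its representation ring.

\begin{Theorem}\label{finite}
For every finite dimensional representation $W$ of $G$, the classes of the finite dimensional $G$-equivariant quotients of the $R$-module $R\otimes W$ form a saturated subset of $\Rep(G)$. In particular the set $\cD_G=\{\rho\ |\ \Hilb^\rho\neq\emptyset\}$ is saturated.
\end{Theorem}
\begin{proof}
The algebra $A=R\rtimes G$ is admissible by Lemma \ref{skew}, and $A\otimes_{A_0}W=R\otimes W$. So this is a case of Theorem \ref{main}. For $\cD_G$ take $W$ to be the trivial representation.
\end{proof}

The tangent space of $\Hilb^\rho$ at $J$ is $\Hom_R(J,R/J)^G$. Thus $\rho$ is a core when this space vanishes for some $J\in\Hilb^\rho$.

\begin{Corollary}\label{cores}
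Assume that $k=\CC$ and that $G$ has no pseudo-reflections, and let $\rho_{reg}$ be the regular representation. Then $\Hilb^\rho\neq\emptyset$ if and only if $\rho$ is the sum of a convex combination of cores and of an element of $\RR_{\geq0}\,\rho_{reg}$.
\end{Corollary}
\begin{proof}
By Theorem \ref{finite} we only have to describe the convex hull $\Pi$ of $\cD_G$. To any finite invariant subscheme we can add a free orbit disjoint from it. Hence $\Pi+\RR_{\geq0}\,\rho_{reg}=\Pi$.

Let $\rho\in\cD_G$ have dimension $\ell>0$. By Remark \ref{gr} we have $\rho\cong R/J$ with $J$ homogeneous. If $J$ has $\mu$ minimal generators, the Hilbert--Burch theorem gives $J\subset(x,y)^{\mu-1}$, so $\mu\leq1+\sqrt{2\ell}$. The Koszul homology groups of $R/J$ have dimensions $1$, $\mu$, $\mu-1$. Taking the trace of $g\in G$ on the Koszul complex we get $|\operatorname{tr}(g,\rho)\det(1-g)|\leq2\mu$. For $g\neq1$ the determinant is non-zero. Since the square root is concave, there is a constant $\kappa$ such that
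\begin{equation}\label{trace}
|\operatorname{tr}(g,y)|\leq\kappa\,\bigl(1+\sqrt{\dim y}\,\bigr)\quad\text{for all }y\in\Pi,\ g\neq1.
\end{equation}
So the only direction of a half-line contained in $\Pi$ is that of $\rho_{reg}$.

The set $\Pi$ is closed. Indeed, by Carath\'eodory's theorem a convergent sequence in $\Pi$ consists of convex combinations $\sum_j\lambda_j\rho_j$ with a fixed number of terms $\rho_j\in\cD_G$. Passing to a subsequence, we may assume that each $\lambda_j$ and each $\lambda_j\rho_j$ converges, and that each $\rho_j$ is constant or has dimension tending to infinity. In the second case $\lambda_j\to0$, and by (\ref{trace}) the limit of $\lambda_j\rho_j$ lies in $\RR_{\geq0}\,\rho_{reg}$. Hence the limit of the sequence lies in $\Pi$.

A closed convex set without lines is the sum of the convex hull of its extreme points and of its recession cone \cite[Theorem 18.5]{Ro}. It remains to see that an extreme point $\rho$ of $\Pi$ is a core. Clearly $\rho\cong R/J$ for some invariant ideal $J$. Let $f:J\to R/J$ be an equivariant $R$-linear map, with image $T$. The quotients $R/\ker f$ and $(R/J)/T$ show that both $\rho+T$ and $\rho-T$ belong to $\cD_G$. Therefore $T=0$.
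\end{proof}

\subsection{Arbitrary gradings}
Let $\Gamma$ be an abelian group, and assign degrees in $\Gamma$ to $x$ and $y$. The \emph{colour} of $(a,b)\in\NN^2$ is the degree of $x^ay^b$.

\begin{Theorem}\label{macaulay}
Let $h:\Gamma\to\NN$ have finite support, and put $\ell=\sum_\gamma h(\gamma)$. Over any field the following are equivalent:
\begin{itemize}
\item[(\textit{a})] there is a homogeneous ideal $J\subset R$ with $\dim(R/J)_\gamma=h(\gamma)$ for all $\gamma$;
\item[(\textit{b})] there is a Young diagram with $h(\gamma)$ boxes of colour $\gamma$ for all $\gamma$;
\item[(\textit{c})] there is a finitely supported function $\phi:\NN^2\to[0,1]$, weakly decreasing in each variable, whose sum over the points of colour $\gamma$ is $h(\gamma)$ for all $\gamma$.
\end{itemize}
In (\textit{c}) one may require that $\phi(a,b)=0$ whenever $(a+1)(b+1)>\ell$.
\end{Theorem}
\begin{proof}
An initial ideal of $J$ is a monomial ideal with the same Hilbert function, so (\textit{a}) and (\textit{b}) are equivalent over every field. The characteristic function of a diagram as in (\textit{b}) satisfies (\textit{c}), together with the condition on the support.

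Assume (\textit{c}). For $0<s\leq1$ the set $\{\phi\geq s\}$ is a Young diagram, possibly empty. Only finitely many diagrams occur, and $\phi$ is the integral over $s$ of their characteristic functions. So $h$ is a convex combination of Hilbert functions of monomial ideals. Corollary \ref{gamma} for $A=P=\CC[x,y]$ gives (\textit{a}) over $\CC$, and hence (\textit{b}).
\end{proof}

\begin{Remark}
Theorem \ref{macaulay} reduces the non-emptiness of $\Hilb^h$ to a linear program with $O(\ell\log\ell)$ variables and coefficients $0,\pm1$. The feasible polytope can have fractional vertices, so the theorem is not a consequence of total unimodularity. For instance, if $\Gamma=0$ and $\ell=2$, the function equal to $\frac23$ at $(0,0)$, $(1,0)$, $(0,1)$ is a vertex.
\end{Remark}

\begin{Remark}\label{sharp}
Give $k[x,y,z]$ the standard grading. The first and the third power of the ideal $(x,y,z)$ have Hilbert functions $(1,0,0)$ and $(1,3,6)$, and
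$$\tfrac23(1,0,0)+\tfrac13(1,3,6)=(1,1,2).$$
This is not a Hilbert function, since a quotient with one linear generator has at most one quadric. So Theorem \ref{macaulay} fails in three variables. By Remark \ref{gr} the same vectors contradict Theorem \ref{finite} for the scalar subgroup $\mu_3\subset GL(3,\CC)$.\\
They also give a counterexample for the projective module of dimension $(1,3,6)$ over the Beilinson algebra of $\mathbb P^2$, which has global dimension two. Hence condition (\textit{b}) of Definition \ref{adm} cannot be dropped from Theorem \ref{main}.
\end{Remark}

\section{Quiver varieties and \texorpdfstring{$q$}{q}-characters}\label{sec:quiver}

In this section $k=\CC$. Consider a finite quiver without loops, with vertex set $I$. Let $\mathcal H$ be the set of arrows of its double, $h\mapsto\bar h$ the reversal of arrows, and $\epsilon:\mathcal H\to\{\pm1\}$ a function with $\epsilon(\bar h)=-\epsilon(h)$. Fix an abelian group $\Gamma$, an element $\tau\in\Gamma$, and degrees $\mu(h)\in\Gamma$ such that $\mu(h)+\mu(\bar h)=\tau$ for all $h\in\mathcal H$.

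Let $V$ and $W$ be finite dimensional vector spaces graded by $I\times\Gamma$, with dimension vectors $v$ and $w$. Consider the data formed by a map $B_h:V_i\to V_j$ of degree $\mu(h)$ for each arrow $h:i\to j$, and by $I$-graded maps $\alpha:W\to V$ and $\beta:V\to W$ of degrees $0$ and $\tau$. We require that
\begin{equation}\label{moment}
\sum_{h\in\mathcal H}\epsilon(h)B_hB_{\bar h}+\alpha\beta=0,
\end{equation}
and that $\alpha(W)$ generates $V$ under the $B_h$. The quiver variety $\fM(v,w)$ is the quotient of the set of these data by the graded automorphisms of $V$.

For $\Gamma=0$ these are the varieties of \cite{Na1}. For $\Gamma=\CC^*$ and constant $\mu$ they are the graded and cyclic quiver varieties of \cite[Section 4]{Na3}. In both cases the conventions are matched by transposing all the maps, which exchanges the two stability conditions, and by reindexing the gradings.

\begin{Theorem}\label{quiver}
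For every $w$ the set $\{v\ |\ \fM(v,w)\neq\emptyset\}$ is saturated.
\end{Theorem}
\begin{proof}
Add to the quiver a new vertex, joined to each old vertex by two arrows, and extend $\mu$. If $v$ and $w$ vanish at the new vertex, $\fM(v,w)$ is unchanged. So it suffices to treat the larger quiver, and we may assume that our quiver is connected and not of Dynkin type.

Let $A$ be the preprojective algebra, that is the path algebra of the double modulo the relation $\sum_h\epsilon(h)h\bar h=0$. It is graded by the length of paths and by $\Gamma$. Its presentation gives exact sequences
$$P_i\langle2\rangle\to\bigoplus_{h:i\to j}P_j\langle1\rangle\to P_i\to S_i\to0,$$
whose maps are multiplications by arrows, up to sign. For a connected non-Dynkin quiver the matrix Hilbert series of $A$ is $(1-Xt+t^2)^{-1}$, where $X$ is the adjacency matrix of the double \cite{EE}. Counting dimensions we see that the first map is injective. Then $\Ext^2(S_i,A)_d$ is the quotient of $e_iA_{d+2}$ by $e_iA_1A_{d+1}$, which is zero for $d\geq-1$. So $A$ is admissible.

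By Corollary \ref{gamma} it is now enough to show that $\fM(v,w)\neq\emptyset$ if and only if $P=A\otimes_{A_0}W$ has a $\Gamma$-graded quotient of dimension vector $v$. Such a quotient is a point of $\fM(v,w)$ with $\beta=0$. Conversely, take a point $(B,\alpha,\beta)$, and let $F_m\subset V$ be spanned by the images of $\alpha(W)$ under the paths of length at most $m$. This is an exhaustive filtration by $I\times\Gamma$-graded subspaces. By (\ref{moment}) the operator $\sum_h\epsilon(h)B_hB_{\bar h}$ maps $F_m$ into $F_0$, so it induces the zero map $F_m/F_{m-1}\to F_{m+2}/F_{m+1}$. Hence $\bigoplus_mF_m/F_{m-1}$ is an $A$-module generated by $\alpha(W)$. It is a $\Gamma$-graded quotient of $P$ of dimension vector $v$.
\end{proof}

Let $\mathfrak g$ be a simply laced simple Lie algebra, whose Dynkin diagram has vertex set $I$, and let $q\in\CC^*$ not be a root of unity. The $q$-character of a finite dimensional $U_q(\widehat{\mathfrak g})$-module is a Laurent polynomial in variables $Y_{i,a}$, with $(i,a)\in I\times\CC^*$.

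We use the following theorem of H. Nakajima, see \cite[Section 13.4]{Na2} and \cite{Na3}. A tensor product of fundamental modules, with highest monomial $Y^w$, has the same $q$-character as the standard module attached to $w$. This $q$-character is $\sum_vc_vY^{u(v)}$, where
\begin{equation}\label{uv}
u(v)_{i,a}=w_{i,a}-v_{i,aq^{-1}}-v_{i,aq}+\sum_{j\sim i}v_{j,a},
\end{equation}
and $c_v$ is the total Betti number of the graded quiver variety attached to $(v,w)$. In particular $c_v\neq0$ exactly when this variety is non-empty.

\begin{Corollary}\label{qchar}
The $q$-character of any tensor product of fundamental $U_q(\widehat{\mathfrak g})$-modules has saturated Newton polytope.
\end{Corollary}
\begin{proof}
The map $v\mapsto u(v)$ is affine. So a lattice point of the Newton polytope has the form $u(v)$, where $v$ is a real vector in the convex hull of $\{v'\ |\ c_{v'}\neq0\}$. Equation (\ref{uv}) expresses $v_{i,aq}$ as an integer plus an integral combination of the $v_{j,a}$ and of $v_{i,aq^{-1}}$. Since $v$ has finite support and $q$ has infinite order, induction along each coset of $q^{\ZZ}$ shows that $v$ is integral. By Theorem \ref{quiver} we have $c_v>0$, so the monomial $Y^{u(v)}$ occurs.
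\end{proof}

\end{document}
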